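\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\renewcommand{\labelenumi}{{\rm(\roman{enumi})}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\renewcommand{\emptyset}{\varnothing}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}
\newcommand{\Z}{\mathbf Z}
\newcommand{\Q}{\mathbf Q}
\newcommand{\K}{\mathbf K}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\dd}{\mathbf d}
\newcommand{\X}{\mathfrak X}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\diag}{diag}

\title[Lowering operators as divided differences]
{Modular lowering operators for ${\rm GL}_n$ as divided differences}
\author{Claude}
\date{Autonomous unpublished manuscript}

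\begin{document}

\begin{abstract}
Shchigolev determined when his generalization of Kleshchev's lowering
operators takes a nonzero $\GL_{n-1}$-high weight vector of a costandard
or irreducible $\GL_n$-module to another such vector. We give a short
proof of this criterion in full generality. The operators are written as
iterated divided differences of one explicit polynomial. The criterion
then records which of a sequence of polynomial divisions leave no remainder.
\end{abstract}

\maketitle

\section{Introduction}

The purpose of this paper is to simplify the proof of the results of
V.~Shchigolev~\cite{S2} on lowering operators that move several nodes at once.

Kleshchev~\cite{K} modified the operators of Carter and Lusztig~\cite{CL}
in order to construct $\GL_{n-1}$-high weight vectors in characteristic $p$.
His operators were applied repeatedly in~\cite{BKS}, and their effect on an
arbitrary $\GL_{n-1}$-high weight vector was determined in~\cite{S1}.
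The paper~\cite{S2} solves the same problem for operators
$T^{(d)}_{i,j}(M,1)$ with $1\le d<p$, where $d=1$ is Kleshchev's case.
To control the action of the raising operators, the proof in~\cite{S2}
enlarges this family by a rational function parameter and works in a
localized hyperalgebra. It then needs several inductions on $|M|$ for the
multiplication rules, the coefficients and their integrality, and a lemma
on membership in polynomial ideals.

We attach an independent variable $u_t$ to each index $t$ in the
Carter--Lusztig formula. The whole dependence on $M$ then passes into one
linear functional on polynomials in these variables. Two computations
remain, and neither involves $M$: a sum of three terms and Vandermonde's
convolution. No localization or rational parameter is needed, so we
write $T^{(d)}_{i,j}(M)$ for $T^{(d)}_{i,j}(M,1)$.

Let us make the setting precise. The ground field $\K$ is algebraically
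closed of characteristic $p>0$, and $\GL_{n-1}$ is the top left corner of
$\GL_n$. For a dominant weight $\lambda\in\Z^n$, let $\nabla_n(\lambda)$ be
the costandard $\GL_n$-module with highest weight $\lambda$. Its socle is
the irreducible module $L_n(\lambda)$. By a {\it high weight vector} we
always mean a weight vector, possibly zero, that is fixed by the upper
unitriangular matrices of $\GL_{n-1}$. For each $\mu\in\Z^{n-1}$ with
$\lambda_t\ge\mu_t\ge\lambda_{t+1}$ for all $t$, the module
$\nabla_n(\lambda)$ has a nonzero high weight vector $f_{\mu,\lambda}$ of
weight $\mu$, unique up to a scalar (see Section~\ref{sec:coeff}).
We prove the following for all $1\le i<j\le n$ and $1\le d<p$.
\begin{itemize}
\item[(1)] Theorem~\ref{thm:main} describes the sets $M$ for which
$T^{(d)}_{i,j}(M)f_{\mu,\lambda}$ is a nonzero high weight vector.
This is~\cite[Theorems 6.4 and 6.5]{S2}.
\item[(2)] Theorem~\ref{thm:exist} says when at least one such $M$ exists.
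This is~\cite[Theorems 6.6 and 6.8]{S2}.
\end{itemize}
Since $L_n(\lambda)$ is a submodule of $\nabla_n(\lambda)$, both results
apply to its high weight vectors.

Several ingredients come from earlier work. The closest is~\cite{S3}.
Our polynomials $P^b_{k,r}$ are variants of its ``elementary expressions'',
which also contain auxiliary variables, and the three-term comparison of
coefficients in Lemma~\ref{lem:mult} is used there too. The operators
of~\cite{S3} are more general, but they are applied only to the highest
vector of $L_n(\lambda)$. Difference quotients are already present in
Kleshchev's definition, and appear in other forms in~\cite{B}, \cite{S3}
and~\cite{KS}. Testing a vector by raising it and reading off one
coefficient is the strategy of~\cite{S1} and~\cite{S2}.
Lemma~\ref{lem:div} takes the place of~\cite[Lemma 2.11]{K}
and~\cite[Lemma 5.6]{S2}. The description of high weight vectors by minors
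is classical (cf.~\cite{Z}), and formula~(\ref{eq:cfF}) extends a computation
in~\cite[Proposition 4.5]{BKS}. The combinatorial deduction of (2) from (1)
follows~\cite{S2} and is included for completeness.

We write $[i..j]$, $[i..j)$, $(i..j)$ for intervals of integers, a round
bracket excluding the endpoint. We put $z^{\underline e}=z(z-1)\cdots(z-e+1)$.
The symbol $\delta_{\mathcal P}$ is the truth value ($1$ or $0$) of
$\mathcal P$, the $t$th coordinate vector is $\epsilon_t$, and
$\alpha_t=\epsilon_t-\epsilon_{t+1}$. Throughout,
$$
1\le i<j\le n,\qquad 1\le d<p,\qquad M\subset(i..j),\qquad \bar M:=M\cup\{i\}.
$$

Section~\ref{sec:diff} introduces the functional, and Section~\ref{sec:int}
expresses the lowering operators through it. The two computations occupy
Sections~\ref{sec:mult} and~\ref{sec:coeff}. The theorems are stated and
proved in Section~\ref{sec:main}. Apart from textbook facts, we quote only
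one formula of Carter and Lusztig, and the closing remark shows how to
recover it from our lemmas.

\section{Divided differences}\label{sec:diff}

Let $x_1,\ldots,x_{n-1}$ be elements of a commutative ring $R$, and let
$u_1,\ldots,u_{n-1}$ be variables. Below, $G$ is a polynomial in these
variables with coefficients in $R$ or in an $R$-module.

\begin{definition}
For $t\in(i..j)$ and $i\le k<r\le j$, put
$$
\partial_tG:=
\begin{cases}
G|_{u_t=u_{t-1}}&\text{if }t\notin M,\\[4pt]
\dfrac{G|_{u_t=u_{t-1}}-G|_{u_t=x_t}}{x_t-u_{t-1}}&\text{if }t\in M,
\end{cases}
\qquad
D_{k,r}G:=(\partial_{k+1}\cdots\partial_{r-1}G)|_{u_k=x_k}.
$$
\end{definition}

The fraction is a polynomial, and these operations commute with changes of
the ring $R$. The map $D_{k,r}$ eliminates $u_k,\ldots,u_{r-1}$, is linear
over the other variables, and kills all multiples of $u_k-x_k$.
We write $D^M_{k,r}$ when the set $M$ has to be shown.

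\begin{lemma}\label{lem:D}\leavevmode
\begin{enumerate}
\item If $i\le k<m<j$, then
$D_{k,j}\bigl((u_{m-1}-u_m)G\bigr)=\delta_{m\in M}\,D_{k,m}D_{m,j}G$.
\item If $m=\min M$ and $M'=M\setminus\{m\}$, then
$(x_m-x_i)D^M_{i,j}=D^{M'}_{i,j}-D^\emptyset_{i,m}D^{M'}_{m,j}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Put $G'=\partial_{m+1}\cdots\partial_{j-1}G$, so that
$G'|_{u_m=x_m}=D_{m,j}G$. The maps $\partial_t$ with $t>m$ commute with
multiplication by $u_{m-1}-u_m$, and
$\partial_m\bigl((u_{m-1}-u_m)G'\bigr)=\delta_{m\in M}\,G'|_{u_m=x_m}$.
This gives (i). For (ii), substitute $x_i$ for all of $u_i,\ldots,u_{m-1}$ in
$(x_m-u_{m-1})\partial_mG'=G'|_{u_m=u_{m-1}}-G'|_{u_m=x_m}$.
\end{proof}

On products of polynomials in one variable, $D_{k,j}$ amounts to repeated
division with remainder.

\begin{lemma}\label{lem:div}
Let $R=\K$ and $\psi_i,\ldots,\psi_{j-1}\in\K[u]$. For $k\in[i..j)$, put
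$$
\rho_k:=D_{k,j}\bigl(\psi_k(u_k)\cdots\psi_{j-1}(u_{j-1})\bigr),\qquad
Q_k(u):=\frac{\psi_k(u)\cdots\psi_{j-1}(u)}{\prod_{m\in M\cap(k..j)}(x_m-u)}.
$$
\begin{enumerate}
\item If $\rho_m=0$ for all $m\in M\cap(k..j)$, then $Q_k$ is a polynomial
and $\rho_k=Q_k(x_k)$.
\item Let $A=M$ or $A=\bar M$. Then $\rho_k=0$ for all $k\in A$ if and only if
$\prod_{m\in A\cap[k..j)}(x_m-u)$ divides $\psi_k\cdots\psi_{j-1}$ for all $k\in A$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $g_k(u_k)=\partial_{k+1}\cdots\partial_{j-1}
\bigl(\psi_k(u_k)\cdots\psi_{j-1}(u_{j-1})\bigr)$.
Then $\rho_k=g_k(x_k)$, $g_{j-1}=\psi_{j-1}$, and
$$
g_{t-1}=\psi_{t-1}\,g_t\quad(t\notin M),\qquad
g_{t-1}=\psi_{t-1}\,\frac{g_t-\rho_t}{x_t-u}\quad(t\in M).
$$
So $g_k=Q_k$ under the hypothesis of (i), which proves (i). Under the same
hypothesis, $\rho_k=0$ exactly when $x_k-u$ divides $Q_k$. Hence (ii)
follows by downward induction on $k\in A$.
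\end{proof}

\section{Integral elements}\label{sec:int}

Let $X_{a,c}$ be the matrix units of $\mathfrak{gl}_n(\Q)$. Put
$H_t=X_{t,t}$, $E_l=X_{l,l+1}$ and $F_{a,c}=X_{c,a}$ for $a<c$.
The divided powers $X_{a,c}^{(e)}=X_{a,c}^e/e!$ with $a\ne c$ and the
elements $\binom{H_t}e$ generate a subring $U_\Z$ of the enveloping algebra.
The hyperalgebra $U_\Z\otimes\K$ acts on every rational
$\GL_n$-module~\cite{J}, and we use the same letters for elements of $U_\Z$
and for their images in it.

In this section $R=\Z[H_1,\ldots,H_n]$ and $x_t=t-H_t$. We regard $U_\Z$
as an $R$-module by {\it right} multiplication. The Carter--Lusztig
operator is
$$
S_{i,j}:=\sum_{i=a_0<\cdots<a_s=j}F_{a_0,a_1}\cdots F_{a_{s-1},a_s}
\prod_{t\in(i..j)\setminus\{a_1,\ldots,a_{s-1}\}}(x_t-x_i).
$$
The operators of~\cite[Definition 3.2]{S2} are given by
$T^{(d)}_{i,j}(\emptyset)=S_{i,j}^d$ and
\begin{equation}\label{eq:T}
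T^{(d)}_{i,j}(M)\,(x_m-x_i)=T^{(d)}_{i,j}(M')-S_{i,m}^d\,T^{(d)}_{m,j}(M'),
\end{equation}
where $m=\min M$ and $M'=M\setminus\{m\}$. There are no zero divisors, so
this recursion has at most one solution. We shall exhibit one in $U_\Z$.

Let $N=(N_{a,c})_{1\le a<c\le n}$ be an array of nonnegative integers. We
think of it as a collection of arcs, $N_{a,c}$ of which go from $a$ to $c$.
The array with a single arc from $a$ to $c$ is $e_{a,c}$. Put
$F^{(N)}=\prod F_{a,c}^{(N_{a,c})}$, with $c$ weakly increasing from left
to right; factors with equal $c$ commute. Let $N_t$, $N^t$ and $o_t(N)$ be
the numbers of arcs that end at $t$, start at $t$ and pass strictly over
$t$, respectively. If $F^{(N)}$ has weight $-\sum_tb_t\alpha_t$, then $b_t$
arcs cover the segment $[t,t+1]$, whence
\begin{equation}\label{eq:arcs}
N_t=b_{t-1}-o_t(N),\qquad N^t=b_t-o_t(N).
\end{equation}

\begin{proposition}[{\cite[2.9]{CL}}]\label{prop:CL}
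$S_{i,j}^d=\sum_NF^{(N)}\prod_tN_t!\,(x_t-x_i)^{\underline{o_t(N)}}$,
where $F^{(N)}$ runs over the monomials of weight $-d(\alpha_i+\cdots+\alpha_{j-1})$.
\end{proposition}

\begin{definition}
For a sequence $b=(b_i,\ldots,b_{j-1})$ of nonnegative integers and
$i\le k<r\le j$, put
$$
\kappa_N:=\prod_tN_t!\,(x_t-u_t)^{\underline{o_t(N)}},\qquad
P^b_{k,r}:=\sum_NF^{(N)}\kappa_N,
$$
where $F^{(N)}$ runs over the monomials of weight $-\sum_{t\in[k..r)}b_t\alpha_t$.
The sequence $(d,\ldots,d)$ is denoted by $\dd$.
\end{definition}

Only the $x_t$ and $u_t$ with $k<t<r$ occur in $P^b_{k,r}$. For $k<m<j$ we have
\begin{equation}\label{eq:split}
P^b_{k,j}\big|_{u_m=x_m}=P^b_{k,m}\,P^b_{m,j}.
\end{equation}
Indeed, the substitution kills $\kappa_N$ unless $o_m(N)=0$. In that case
$N=N'+N''$, where $N'$ has its arcs in $[k..m]$ and $N''$ has its arcs in
$[m..j]$. Then $F^{(N)}=F^{(N')}F^{(N'')}$ and
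$\kappa_N=\kappa_{N'}\kappa_{N''}$, and the $x_t$ with $t<m$ commute with $F^{(N'')}$.

\begin{lemma}\label{lem:T}
$T^{(d)}_{i,j}(M)=D_{i,j}P^\dd_{i,j}$. In particular, $T^{(d)}_{i,j}(M)\in U_\Z$.
\end{lemma}
\begin{proof}
For $M=\emptyset$ this is Proposition~\ref{prop:CL}. Otherwise,
(\ref{eq:split}) and the commutation just noted give
$D^\emptyset_{i,m}D^{M'}_{m,j}P^\dd_{i,j}=S_{i,m}^d\,D^{M'}_{m,j}P^\dd_{m,j}$.
So Lemma~\ref{lem:D}(ii), applied to $P^\dd_{i,j}$, is the recursion~(\ref{eq:T}).
\end{proof}

\section{Multiplication formula}\label{sec:mult}

From now on, $f=f_{\mu,\lambda}$ is a nonzero high weight vector of
$\nabla_n(\lambda)$ of weight $\mu$. Since $H_tf=\mu_tf$, we specialize to
$$
R=\K,\qquad x_t=t-\mu_t.
$$
If $j<n$, let $\mathcal B$ be the set of all integer sequences $b$ with
$d\ge b_i\ge\cdots\ge b_{j-1}\ge0$. If $j=n$, let $\mathcal B=\{\dd\}$.
We always put $b_j=0$.

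\begin{definition}\label{def:v}
For $b\in\mathcal B$ and $t,k\in[i..j)$, put
$$
h^b_t(u):=\prod_{e\in[b_t..d)}(t-\mu_{t+1}-e-u),\qquad
v^b_k:=D_{k,j}\bigl(h^b_k(u_k)\cdots h^b_{j-1}(u_{j-1})\,P^b_{k,j}\bigr)f.
$$
\end{definition}

By Lemma~\ref{lem:T}, we have $v_i^\dd=T^{(d)}_{i,j}(M)f$.

\begin{lemma}\label{lem:mult}
Let $b\in\mathcal B$, $k\in[i..j)$ and $1\le l<n-1$. If $l\notin[k..j)$,
then $E_lv^b_k=0$. If $l\in[k..j)$, then
\begin{equation}\label{eq:mult}
E_lv^b_k=(b_l-b_{l+1})\,v_k^{b-\epsilon_l}-\delta_{l+1\in M}\,b_{l+1}\,W\,v^b_{l+1},
\end{equation}
where $W=D_{k,l+1}\bigl(h^b_k(u_k)\cdots h^b_l(u_l)P^{b-\epsilon_l}_{k,l+1}\bigr)$.
A term whose numerical factor is zero is to be omitted.
\end{lemma}
\begin{proof}
The element $E_l$ commutes with $F_{a,c}$ unless the arc from $a$ to $c$
covers $[l,l+1]$. This settles the cases $l\notin[k..j)$ and $b_l=0$, so
assume $l\in[k..j)$ and $b_l>0$. We move $E_l$ to the right in
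$E_lP^b_{k,j}f$. The nonzero commutators are
\begin{gather*}
[E_l,F_{a,l+1}^{(e)}]=F_{a,l}F_{a,l+1}^{(e-1)}\quad(a<l),\qquad
[E_l,F_{l,c}^{(e)}]=-F_{l,c}^{(e-1)}F_{l+1,c}\quad(c>l+1),\\
[E_l,F_{l,l+1}^{(e)}]=F_{l,l+1}^{(e-1)}(H_l-H_{l+1}-e+1).
\end{gather*}
Restoring the order of the factors $F_{a,c}$ creates no further terms.
So $E_lP^b_{k,j}f$ is the sum, over the arrays $N$ of
$P^{b-\epsilon_l}_{k,j}$, of $F^{(N)}f$ multiplied by
\begin{multline}\label{eq:three}
\sum_{a<l}N_{a,l}\,\kappa_{N+e_{a,l+1}-e_{a,l}}
+(\mu_l-\mu_{l+1}-N^l+N^{l+1})\,\kappa_{N+e_{l,l+1}}\\
-\sum_{c>l+1}N_{l+1,c}\,\kappa_{N+e_{l,c}-e_{l+1,c}}.
\end{multline}

As $D_{k,j}$ is to be applied, we may compute modulo $u_k-x_k$. Put
$o=o_l(N)$ and $o'=o_{l+1}(N)$. By~(\ref{eq:arcs}),
$$
N^l=b_l-1-o,\qquad N_{l+1}+1=b_l-o',\qquad N^{l+1}=b_{l+1}-o'.
$$
The first change of $N$ in~(\ref{eq:three}) lowers $N_l$ and raises $o_l$
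and $N_{l+1}$, each by one. The second raises $N_{l+1}$, and the third
raises $o_{l+1}$. No other $N_t$ or $o_t$ changes. Hence the three terms
of~(\ref{eq:three}) equal $\kappa_N$ times
\begin{gather*}
(x_l-u_l-o)(b_l-o'),\\
(\mu_l-\mu_{l+1}+1+o-b_l+b_{l+1}-o')(b_l-o'),\\
-(b_{l+1}-o')(x_{l+1}-u_{l+1}-o'),
\end{gather*}
respectively. For the first term with $l>k$, we used
$N_l\cdot(N_l-1)!=N_l!$, which is legitimate because
$N_l=b_{l-1}-o\ge b_l-o=N^l+1>0$. For $l=k$ the first term is zero, and so
is $x_l-u_l-o$.

Since $x_l+\mu_l-\mu_{l+1}+1=x_{l+1}$, the three expressions add up to
$$
(b_l-b_{l+1})(x_{l+1}-b_l-u_l)-(b_{l+1}-o')(u_l-u_{l+1}).
$$
Now multiply by $\prod_{t\in[k..j)}h^b_t(u_t)$ and apply $D_{k,j}$. The
first summand gives the first term of~(\ref{eq:mult}), because
$(x_{l+1}-b_l-u)h_l^b(u)=h_l^{b-\epsilon_l}(u)$. The second summand is zero
if $l+1=j$. If $l+1<j$, then Lemma~\ref{lem:D}(i) removes the factor
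$u_l-u_{l+1}$ and replaces $D_{k,j}$ by
$\delta_{l+1\in M}D_{k,l+1}D_{l+1,j}$. We may then set $u_{l+1}=x_{l+1}$.
Only the arrays with $o'=0$ survive, and~(\ref{eq:split}) gives the second
term of~(\ref{eq:mult}).
\end{proof}

\section{Coefficients}\label{sec:coeff}

We use the standard realization of $\nabla_n(\lambda)$ as an induced
module~\cite[II.2]{J}. It consists of the regular functions $w$ on $\GL_n$
with $w(ag)=\lambda(a)w(g)$ for all $a$ in the lower triangular subgroup
$B^-$, and $\GL_n$ acts by right translations. Let $J$ be the upper
triangular matrix with all entries on and above the diagonal equal to $1$.
We define the {\it coefficient} of $w$ by
$$
\cf(w):=w(J).
$$
For $t<n$, let $\Delta_t$ and $\bar\Delta_t$ be the minors in rows
$1,\ldots,t$ with columns $1,\ldots,t$ and $1,\ldots,t-1,n$, respectively.

\begin{lemma}\label{lem:cf}
Let $w\in\nabla_n(\lambda)$ be a high weight vector of weight $\nu\in\Z^{n-1}$. Then
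\begin{equation}\label{eq:minors}
w=\cf(w)\,{\det}^{\lambda_n}\prod_{t<n}\Delta_t^{\nu_t-\lambda_{t+1}}\bar\Delta_t^{\lambda_t-\nu_t}.
\end{equation}
In particular, $w=0$ if $\cf(w)=0$. Moreover,
\begin{equation}\label{eq:cfF}
\cf(F^{(N)}w)=\cf(w)\prod_{t<n}\binom{\nu_t-\lambda_{t+1}}{N^t}\frac{N^t!}{\prod_cN_{t,c}!}.
\end{equation}
\end{lemma}
\begin{proof}
Let $B'$ be the upper triangular subgroup of $\GL_{n-1}$. Both sides
of~(\ref{eq:minors}) transform by $\lambda$ under $B^-$ on the left and by
$\nu$ under $B'$ on the right, and they agree at $J$. So it suffices to see
that $B^-JB'$ is dense. Let $g$ be upper unitriangular, with nonzero entries
$c_1,\ldots,c_n$ in its last column. The matrix $\diag(c_1,\ldots,c_n)J$ has
the same last column, so $g\in\diag(c_1,\ldots,c_n)JB'$. The cosets $B^-g$
of such matrices fill a dense subset of $\GL_n$, and~(\ref{eq:minors}) follows.

Take variables $y_{a,c}$ and the matrix $Y=1+\sum_{a<c}y_{a,c}X_{c,a}$.
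It is the product of the matrices $1+y_{a,c}X_{c,a}$ in the order used for
$F^{(N)}$. Hence $Yw=\sum_Ny^NF^{(N)}w$, where $y^N=\prod y_{a,c}^{N_{a,c}}$.
Subtracting from each of the first $t-1$ rows of $JY$ the next row turns
them into the first $t-1$ rows of $Y$. Row $t$ of $JY$ is the sum of rows
$t,\ldots,n$ of $Y$. Therefore $\Delta_t(JY)=1+\sum_{c>t}y_{t,c}$ and
$\bar\Delta_t(JY)=1$. Thus
$$
\sum_Ny^N\cf(F^{(N)}w)=w(JY)=\cf(w)\prod_{t<n}\Bigl(1+\sum_{c>t}y_{t,c}\Bigr)^{\nu_t-\lambda_{t+1}},
$$
which is~(\ref{eq:cfF}).
\end{proof}

Conversely, if $\lambda_t\ge\nu_t\ge\lambda_{t+1}$ for all $t$, then the
product of minors in~(\ref{eq:minors}) is regular and gives $f_{\nu,\lambda}$.
We normalize $f$ by $\cf(f)=1$.

\begin{lemma}\label{lem:cfP}
If $d\ge b_k\ge\cdots\ge b_{r-1}\ge0$, then
$$
\cf(P^b_{k,r}f)\equiv\prod_{t\in[k..r)}(t-\lambda_{t+1}-u_t)^{\underline{b_t}}\pmod{u_k-x_k}.
$$
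\end{lemma}
\begin{proof}
Fix numbers $o_t\in[0..b_t]$ for $t\in(k..r)$, and consider the arrays $N$
of $P^b_{k,r}$ with $o_t(N)=o_t$. By~(\ref{eq:arcs}), they all have the same
numbers $N_t$ and $N^t$. Summing over these arrays, we have
$$
\sum_N\prod_t\frac{N^t!}{\prod_cN_{t,c}!}=\prod_{t\in(k..r)}\binom{b_{t-1}}{o_t}.
$$
Indeed, let $N^t$ labelled arcs start at each point $t$. The left side counts
the ways of choosing their ends so that $o_t$ arcs pass over each $t$.
The right side makes this choice from left to right, by selecting the $o_t$
arcs that continue among the $b_{t-1}$ arcs that reach $t$.

By~(\ref{eq:cfF}), the coefficient of $P^b_{k,r}f$ is therefore
$$
\binom{\mu_k-\lambda_{k+1}}{b_k}\,b_{r-1}!\prod_{t\in(k..r)}\;
\sum_{o=0}^{b_t}\binom{b_{t-1}}o(b_{t-1}-o)!\,(x_t-u_t)^{\underline o}\binom{\mu_t-\lambda_{t+1}}{b_t-o}.
$$
All factorials here are invertible, since $d<p$. By Vandermonde's
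convolution, the inner sum is
$$
b_{t-1}!\sum_{o=0}^{b_t}\binom{x_t-u_t}o\binom{\mu_t-\lambda_{t+1}}{b_t-o}
=b_{t-1}!\binom{t-\lambda_{t+1}-u_t}{b_t}.
$$
Finally, $\mu_k-\lambda_{k+1}\equiv k-\lambda_{k+1}-u_k$.
\end{proof}

For $b\in\mathcal B$, put
$\psi^b_t(u):=(t-\lambda_{t+1}-u)^{\underline{b_t}}\,h^b_t(u)$.
Lemma~\ref{lem:cfP} gives
\begin{equation}\label{eq:cfv}
\cf(v^b_k)=D_{k,j}\bigl(\psi^b_k(u_k)\cdots\psi^b_{j-1}(u_{j-1})\bigr).
\end{equation}
Thus these coefficients are the remainders $\rho_k$ of Lemma~\ref{lem:div}.

\section{Proof of the main results}\label{sec:main}

Every vector $w$ considered below is a linear combination of vectors
$F^{(N)}f$, where the $F^{(N)}$ have a common weight $-\sum b_t\alpha_t$
with all $b_t\le d$. For $l<n-1$, the vector $E_l^{(e)}w$ is a combination
of the same kind with $b_l$ lowered by $e$, so it is zero if $e>d$.
If $e\le d$, then $E_l^{(e)}=E_l^e/e!$ because $d<p$. Hence $w$ is a high
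weight vector if and only if $E_lw=0$ for all $l<n-1$.

\begin{lemma}\label{lem:key}
The vector $v=T^{(d)}_{i,j}(M)f$ is a nonzero high weight vector if and only
if $\cf(v)\ne0$ and $\cf(v^b_k)=0$ for all $(k,b)\in\bar M\times\mathcal B$
other than $(i,\dd)$.
\end{lemma}
\begin{proof}
{\it ``If part''.} We show by induction on $\sum_tb_t-k$ that $v_k^b$ is a
high weight vector for all $(k,b)\in\bar M\times\mathcal B$. The pairs that
occur on the right of~(\ref{eq:mult}) lie in $\bar M\times\mathcal B$, come
earlier in the induction, and differ from $(i,\dd)$. The corresponding
vectors are thus high weight vectors with coefficient zero, and they vanish
by Lemma~\ref{lem:cf}. So $E_lv^b_k=0$ for all $l<n-1$, as required.
In particular, $v=v_i^\dd$ is a high weight vector. It is nonzero because
$\cf(v)\ne0$.

\smallskip
{\it ``Only if part''.} We have $\cf(v)\ne0$ by Lemma~\ref{lem:cf}. We shall
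prove that all the other vectors $v_k^b$ are zero.

{\it Step 1: $v_m^\dd=0$ for all $m\in M$.} Suppose not, and take the least
$m\in M$ with $v_m^\dd\ne0$. For $k\in\bar M\cap[i..m)$, the vector
$v_k^\dd$ is either $v$ or zero, so $E_{m-1}$ kills it. As $d\ne0$ in $\K$,
formula~(\ref{eq:mult}) gives
$$
W_k\,v^\dd_m=0,\qquad\text{where }W_k=D_{k,m}P^{\dd-\epsilon_{m-1}}_{k,m}.
$$
Apply operators $E_l$ with $m\le l<n-1$ to $v_m^\dd$ for as long as the result
can be kept nonzero, and call the final vector $w$. It is a combination of
vectors $F^{(N)}f$ with all arcs in $[m..j]$, so the $E_l$ with $l<m$ kill it
too. Thus $w$ is a nonzero high weight vector, and its weight agrees with
$\mu$ at the positions $t<m$.

All arcs occurring in $W_k$ lie in $[k..m]$. Hence $W_k$ commutes with the
$E_l$ for $l\ge m$, and so $W_kw=0$. These arcs start at points $t<m$,
so~(\ref{eq:cfF}) gives $\cf(W_kw)=\cf(w)\cf(W_kf)$. Since $\cf(w)\ne0$, we
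get $\cf(W_kf)=0$. By Lemma~\ref{lem:cfP}, this means that
\begin{equation}\label{eq:system}
D_{k,m}\bigl(\psi_k^\dd(u_k)\cdots\psi^\dd_{m-2}(u_{m-2})\,\phi(u_{m-1})\bigr)=0
\quad\text{for all }k\in\bar M\cap[i..m),
\end{equation}
where $\phi(u)=(m-1-\lambda_m-u)^{\underline{d-1}}$ is a divisor of $\psi^\dd_{m-1}$.

Apply Lemma~\ref{lem:div}(ii) with $m$ and $M\cap(i..m)$ in place of $j$ and $M$.
It shows that the system~(\ref{eq:system}) is equivalent to a list of
divisibility conditions. These remain true when $\phi$ is replaced by a
multiple of $\phi$, and therefore so does~(\ref{eq:system}). Take the multiple
$$
\psi^\dd_{m-1}(u_{m-1})\;\partial_m\cdots\partial_{j-1}
\bigl(\psi^\dd_m(u_m)\cdots\psi^\dd_{j-1}(u_{j-1})\bigr)\in\K[u_{m-1}].
$$
By~(\ref{eq:cfv}), the equation for $k=i$ becomes $\cf(v)=0$, a contradiction.

{\it Step 2: $v_k^b=0$ for all $(k,b)\ne(i,\dd)$ in $\bar M\times\mathcal B$.}
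By Step 1, we may assume $j<n$. We use downward induction on $k\in\bar M$.
By the inductive hypothesis, (\ref{eq:mult}) reduces to
$E_lv_k^b=(b_l-b_{l+1})v_k^{b-\epsilon_l}$ for all $b\in\mathcal B$ and
$l\in[k..j)$. If $b_l>b_{l+1}$, then the scalar is invertible, since $d<p$.
We can pass from $(d,\ldots,d)$ to $(b_k,\ldots,b_{j-1})$ through weakly
decreasing sequences by unit steps, lowering the entries from right to left.
Hence $v_k^b$ is a multiple of some vector $E_{l_1}\cdots E_{l_s}v_k^\dd$
with $l_1,\ldots,l_s<n-1$. For $k\in M$, this is zero by Step 1. For $k=i$,
it is zero because $s>0$ and $v$ is a high weight vector.
\end{proof}

It remains to put Lemma~\ref{lem:key} into the combinatorial form of~\cite{S2}.
If $j<n$, let $\mathcal K$ be the set of integer sequences
$K=(k_1,\ldots,k_d)$ with $i\le k_1\le\cdots\le k_d\le j$. If $j=n$, let
$\mathcal K$ consist of $(j^d)=(j,\ldots,j)$ alone. Put
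$\Lambda:=[i..j)\times[1..d]$ and
\begin{gather*}
B^{\mu,\lambda,k}(m,t):=
\begin{cases}
t-m+\mu_m-\mu_{t+1}&\text{if }k\le t,\\
t-m+\mu_m-\lambda_{t+1}&\text{if }k>t,
\end{cases}\\
\X^K:=\{(t,s)\in\Lambda:B^{\mu,\lambda,k_s}(i,t)\equiv d-s\pmod p\}.
\end{gather*}
We call an injection $\gamma:M\to\Lambda$ a {\it $K$-matching} if
$\gamma(m)=(t,s)$ implies
$$
t\ge m\qquad\text{and}\qquad B^{\mu,\lambda,k_s}(m,t)\equiv d-s\pmod p.
$$

\begin{theorem}[{\cite[Theorems 6.4 and 6.5]{S2}}]\label{thm:main}
Let $1\le i<j\le n$, $1\le d<p$ and $M\subset(i..j)$. The vector
$T^{(d)}_{i,j}(M)f_{\mu,\lambda}$ is a nonzero $\GL_{n-1}$-high weight vector
if and only if there are $K$-matchings $\gamma_K$, one for each
$K\in\mathcal K$, such that
$$
\X^K\subset\im\gamma_K\ \text{ for }K=(j^d),\qquad
\X^K\not\subset\im\gamma_K\ \text{ for }K\ne(j^d).
$$
\end{theorem}
\begin{proof}
The rule $b_t=|\{s:k_s>t\}|$ is a bijection $\mathcal K\to\mathcal B$ that
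sends $(j^d)$ to $\dd$. Fix $K$ and the corresponding $b$. Since $k_s>t$ is
equivalent to $d-s<b_t$, we have $\psi^b_t(u)=\prod_{s=1}^d(a_{t,s}-u)$,
where the elements $a_{t,s}\in\K$ satisfy
$$
a_{t,s}-x_m=B^{\mu,\lambda,k_s}(m,t)-(d-s)\qquad\text{for all }m\in[i..j).
$$
Thus a $K$-matching assigns to each $m\in M$ its own factor $x_m-u$ in one of
$\psi^b_m,\ldots,\psi^b_{j-1}$. Making the assignments from the largest $m$
down, we see that a $K$-matching exists if and only if the divisibility
conditions of Lemma~\ref{lem:div}(ii) hold for $A=M$. By~(\ref{eq:cfv}),
this is equivalent to $\cf(v^b_m)=0$ for all $m\in M$.

In that case, for any $K$-matching $\gamma_K$, Lemma~\ref{lem:div}(i) gives
$$
\cf(v_i^b)=\prod_{(t,s)\in\Lambda\setminus\im\gamma_K}(a_{t,s}-x_i).
$$
This is nonzero exactly when $\X^K\subset\im\gamma_K$. The theorem now follows
from Lemma~\ref{lem:key}.
\end{proof}

We now let $M$ vary. Put $\X^{\mu,\lambda}:=\X^{(j^d)}$ and, if $j<n$,
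$\X^\mu:=\X^{(i^d)}$. Put also
$$
\mathfrak C:=\{t\in(i..j):t-i+\mu_i-\mu_t\equiv0\pmod p\}.
$$
In~\cite{S2} these sets are written $\X_d^{\mu,\lambda}(i,j)$,
$\X_d^\mu(i,j)$ and $\mathfrak C^\mu(i,j)$. We order $\Lambda$ by declaring
$(t,s)\preccurlyeq(t',s')$ if $t\le t'$ and $s\ge s'$. Its greatest element
is $(j-1,1)$.

\begin{theorem}[{\cite[Theorems 6.6 and 6.8]{S2}}]\label{thm:exist}
Let $1\le i<j\le n$ and $1\le d<p$. The following are equivalent.
\begin{itemize}
\item[\rm(a)] For some $M\subset(i..j)$, the vector
$T^{(d)}_{i,j}(M)f_{\mu,\lambda}$ is a nonzero $\GL_{n-1}$-high weight vector.
\item[\rm(b)] There is an injection $\epsilon:\X^{\mu,\lambda}\to\mathfrak C$
with $\epsilon(t,s)\le t$, and for each $K\in\mathcal K\setminus\{(j^d)\}$
there is an injection $\theta_K:\{i\}\cup\im\epsilon\to\X^K$ such that the
first coordinate of $\theta_K(m)$ is at least $m$.
\end{itemize}
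For $j=n$, condition {\rm(b)} asks only for $\epsilon$. For $j<n$, both
conditions are equivalent to the next one.
\begin{itemize}
\item[\rm(c)] We have $(j-1,1)\in\X^\mu\setminus\X^{\mu,\lambda}$, there is
an injection $\epsilon:\X^{\mu,\lambda}\to\mathfrak C$ with $\epsilon(t,s)\le t$,
and there is an injection $\tau:\X^{\mu,\lambda}\to\X^\mu\setminus\{(j-1,1)\}$
with $z\preccurlyeq\tau(z)$ for all $z$.
\end{itemize}
\end{theorem}
\begin{proof}
In the notation of the previous proof, $(t,s)\in\X^K$ means $a_{t,s}=x_i$,
and $m\in\mathfrak C$ means $x_m=x_i$. The congruence required of a
$K$-matching means $a_{t,s}=x_m$. Any two of these imply the third.

Given (a), take the $\gamma_K$ of Theorem~\ref{thm:main}. Let $\epsilon$ be
the restriction of $\gamma_{(j^d)}^{-1}$ to $\X^{\mu,\lambda}$. Let $\theta_K$
agree with $\gamma_K$ on $\im\epsilon$ and send $i$ to a point of
$\X^K\setminus\im\gamma_K$. This proves (b). Given (b), we obtain (a) from
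Theorem~\ref{thm:main} with $M=\im\epsilon$, $\gamma_{(j^d)}=\epsilon^{-1}$
and $\gamma_K=\theta_K|_M$.

Let $j<n$. The sets $Z_K=\{(t,s)\in\Lambda:t\ge k_s\}$ with $K\ne(j^d)$ are
exactly the nonempty upward closed subsets of $\Lambda$, and
\begin{equation}\label{eq:XK}
\X^K=(\X^{\mu,\lambda}\setminus Z_K)\sqcup(\X^\mu\cap Z_K).
\end{equation}
Given (c), put $\theta_K(i)=(j-1,1)$. Let $\theta_K(\epsilon(z))$ be $z$ if
$z\notin Z_K$ and $\tau(z)$ if $z\in Z_K$. Then (b) holds by~(\ref{eq:XK}).

Given (b), we have $|\X^K|>|\X^{\mu,\lambda}|$ for $K\ne(j^d)$.
By~(\ref{eq:XK}), it follows that $|\X^\mu\cap Z|>|\X^{\mu,\lambda}\cap Z|$ for
every nonempty upward closed set $Z$. The choice $Z=\{(j-1,1)\}$ gives the
first assertion of (c). Now let $Z$ be the upward closure of a nonempty set
$S\subset\X^{\mu,\lambda}$. The inequality shows that at least $|S|$ points
of $\X^\mu\setminus\{(j-1,1)\}$ lie weakly above points of $S$. So $\tau$
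exists by Hall's marriage theorem~\cite{H}.
\end{proof}

\noindent{\bf Remark.} Proposition~\ref{prop:CL} can itself be recovered from
Lemmas~\ref{lem:mult}, \ref{lem:cf} and~\ref{lem:cfP}, whose proofs do not use
it and are valid in characteristic zero for every $d$. We may assume $j=n$.
Let $\Sigma_d$ be the right side of the proposition, so that
$\Sigma_1=S_{i,n}$ by definition. The lemmas, with $M=\emptyset$, show that
$\Sigma_df$ is a high weight vector with coefficient
$\prod_{t\in[i..n)}(t-\lambda_{t+1}-i+\mu_i)^{\underline d}$. Each
application of $\Sigma_1$ lowers $\mu_i$ by one. So $\Sigma_1^df$ is a high
weight vector with the same weight and coefficient, and
$\Sigma_1^df=\Sigma_df$. Now take for $f$ the highest vector of
$\nabla_n(\lambda)$. When all $\lambda_t-\lambda_{t+1}$ are large, the vectors
$F^{(N)}f$ of the relevant weight are linearly independent. Such $\lambda$ are
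Zariski dense, whence $\Sigma_1^d=\Sigma_d$.

\section{Appendix: List of Notations}

\noindent
\begin{tabular}{@{}p{3.3cm}p{8.6cm}@{}}
$\bar M$, $\dd$ & $M\cup\{i\}$ and $(d,\ldots,d)$;\\[2pt]
$x_t$ & $t-H_t$ in Section~\ref{sec:int}, and $t-\mu_t$ afterwards;\\[2pt]
$\partial_t$, $D_{k,r}$ & divided differences, Section~\ref{sec:diff};\\[2pt]
$N_t$, $N^t$, $o_t(N)$ & numbers of arcs ending at, starting at and passing over $t$;\\[2pt]
$\kappa_N$, $P^b_{k,r}$ & Carter--Lusztig coefficients and sums with variables, Section~\ref{sec:int};\\[2pt]
$\mathcal B$, $h^b_t$, $v^b_k$ & Section~\ref{sec:mult};\\[2pt]
$\cf$, $\psi^b_t$ & Section~\ref{sec:coeff};\\[2pt]
$\mathcal K$, $\Lambda$, $\X^K$, $\mathfrak C$ & Section~\ref{sec:main}.
\end{tabular}

\end{document}
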